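\documentclass[oneside]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\ptt}{p_{2\to 2}}
\newcommand{\pexp}{p_{\mathrm{exp}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\title[Nonuniqueness beyond the $L^2$ threshold]
{Self-avoiding paths in lattices of semisimple groups and nonuniqueness of percolation beyond the $L^2$ threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
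We show that every lattice in a semisimple real Lie group with finite center and no compact factor has Cayley graphs on which the uniqueness threshold $p_u$ of Bernoulli percolation exceeds the $L^2$ boundedness threshold $\ptt$ by an arbitrarily large factor. This answers negatively Hutchcroft's question whether the two thresholds agree on Cayley graphs of Kazhdan groups. For $\SL_d(\Z)$ one can even keep $p_u$ bounded away from zero while $\ptt$ tends to zero. The proof combines a ping-pong argument in projective space with an encoding of the self-avoiding paths joining two given vertices.
\end{abstract}

\maketitle

\noindent \textbf{A.M.S. classification:} 05C25, 20F65, 22E40, 60K35, 82B43.

\section{Introduction}

Bernoulli bond percolation on a nonamenable Cayley graph has two classical thresholds \cite{BS1}. Infinite clusters appear at $p_c$, and they merge into a single one at $p_u$. Between them lies a third parameter $\ptt$, introduced by Hutchcroft \cite{H1}. It is the supremum of the $p$ for which the matrix of connection probabilities is a bounded operator on $\ell^2$. Below $\ptt$ the clusters behave in many respects like a transient branching random walk, and in particular connection probabilities decay exponentially \cite{H2}. The inequality $p_c<\ptt$, which implies the nonuniqueness conjecture of Benjamini and Schramm, has recently been announced for all nonamenable quasi-transitive graphs \cite{OAI}.

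\vspace{0.2cm}

It remains to understand whether this regime fills the whole nonuniqueness phase, that is, whether $\ptt=p_u$. This is Question 6.5 of \cite{H1}. There is never a unique infinite cluster at $\ptt$ \cite{H1}. So equality fails on graphs that have a unique infinite cluster at $p_u$, such as trees and tessellations of the hyperbolic plane \cite{BS2}. Hutchcroft therefore asked about the classes of graphs known to have infinitely many infinite clusters at $p_u$, and he named two of them: nonamenable products \cite{Pe} and Cayley graphs of Kazhdan groups \cite{LS}. Hutchcroft and Pan \cite{HP} then proved the equality for the product of a regular tree with an infinite amenable Cayley graph, and for the lamplighter on a tree. They regarded it as plausible in many of the other examples with nonuniqueness at $p_u$.

\vspace{0.2cm}

We prove that the equality fails for Cayley graphs of Kazhdan groups, and in fact for suitable Cayley graphs of all lattices of higher rank in real Lie groups. Start from any finite symmetric generating set $S_0$ of a group $\Gamma$. We add $k$ elements $t_1,\dots,t_k$ which are a basis of a free subgroup, together with their inverses. The new Cayley graph contains a $2k$-regular tree, so that
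$$\ptt\le (2k-1)^{-1/2}.$$
Our main result (Theorem \ref{theogeneral} and Corollary \ref{corlattice}) concerns a lattice $\Gamma$ in a connected semisimple real Lie group with finite center and no compact factor. It says that the $t_i$ can be chosen so that
$$p_u\ge c\,k^{-1/2+\delta},$$
with $c,\delta>0$ independent of $k$. The same holds for every finitely generated discrete Zariski dense subgroup. When $\Gamma$ is a finitely generated lattice in $\SL_d$ or $\PGL_d$ over any local field we obtain much more (Theorem \ref{theoPGL}), namely
$$p_u\ge c.$$
In both cases the connection probabilities decay exponentially up to the stated bound. For instance $\SL_3(\Z)$ has Cayley graphs of arbitrarily large degree on which $\ptt$ tends to $0$ and $p_u$ does not, although by \cite{LS} each of them has infinitely many infinite clusters at $p_u<1$. On these graphs the free minimal spanning forest contains a fixed proportion of all the edges.

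Lower bounds on $p_u$ by counting cycles go back to Benjamini and Schramm \cite{BS1}. Schramm observed that only simple cycles need to be counted (see \cite{L}), and Pak and Smirnova-Nagnibeda \cite{PSN} had the idea of improving such bounds by changing the generating set. The cycles are usually counted through the spectral radius. This cannot serve here, because a bound obtained in that way also applies to $\ptt$. Moreover, by Kesten's inequality \cite{K}, closed walks in a Cayley graph of degree $D$ grow at a rate at least $2\sqrt{D-1}$. What we show is that self-avoiding paths with given endpoints can grow much more slowly, and for $\SL_3(\Z)$ at a rate that does not depend on the degree. The ping-pong with proximal elements in general position is due to Tits \cite{Ti} and to Abels, Margulis and Soifer \cite{AMS}. It has been used in a related way to prove $C^*$-simplicity and selflessness of linear groups \cite{Po} \cite{V}. The special role of $\PGL_d$ reflects the absence of mixed identities in this group \cite{To} \cite{AG}. In those arguments the constants placed between the ping-pong players range over a finite set fixed in advance. We have to handle all elements of $\Gamma$ at once, and we do so by allowing each of them a bounded number of exceptional generators. Our generating sets are built for the purpose: we make no claim about a prescribed generating set, nor about Cartesian products of graphs.

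\vspace{0.2cm}

Section \ref{secprelim} collects the definitions and reduces everything to a bound on self-avoiding paths. The new generators are constructed in Section \ref{secgen}. Section \ref{secdecode} contains the combinatorial part of the proof, a count of the paths whose letters can be recovered one at a time from neighboring subwords. In Section \ref{secPGL} we show that for Zariski dense subgroups of $\PGL_d$ every self-avoiding path is of this kind. This argument does not extend to the other groups, which are treated in Section \ref{secgeneral} by following a height function along the path.

\section{Preliminaries}
\label{secprelim}

\noindent \textbf{Words and paths.} Let $\Gamma$ be an infinite group and $S$ a finite symmetric generating set. Generating sets never contain the identity $1$. The edges of $\Cay(\Gamma,S)$ are the pairs $\{y,sy\}$ with $s\in S$, and $|g|$ is the distance from $1$ to $g$. A path $y_0=1,y_1,\dots,y_n$ is coded by the word $s_1\dots s_n$ such that $y_j=s_jy_{j-1}$. Accordingly the \emph{value} of a word $u=s_1\dots s_n$ is $\overline{u}=s_n\cdots s_1\in\Gamma$. We write $c_n(g)$ for the number of self-avoiding paths of length $n$ from $1$ to $g$. Note that $c_n(1)=0$ for $n\ge1$.

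\vspace{0.2cm}

\noindent \textbf{Percolation.} Each edge is open with probability $p$, independently of the others. Let $\tau_p(g)$ be the probability that $1$ and $g$ are joined by an open path. We use three thresholds:
\begin{itemize}
\item $p_u$ is the infimum of the $p$ for which there is a.s.\ a unique infinite cluster;
\item $\ptt$ is the supremum of the $p$ for which the matrix $(\tau_p(hg^{-1}))_{g,h}$ is bounded on $\ell^2(\Gamma)$;
\item $\pexp$ is the supremum of the $p$ for which $\tau_p(g)$ decays exponentially in $|g|$.
\end{itemize}
If the infinite cluster is unique, the Harris inequality bounds $\tau_p$ from below by a positive constant. Hence $\pexp\le p_u$.

\begin{lem}
\label{lemperco}
Assume that $S$ contains a basis $t_1,\dots,t_k$ of a free subgroup, and that for some $\mu\ge1$ we have $c_n(g)\le\mu^n$ for all $n\ge1$ and $g\in\Gamma$. Then
$$\ptt\le(2k-1)^{-1/2}\qquad\text{and}\qquad p_u\ge\pexp\ge1/\mu.$$
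Moreover $\tau_p\notin\ell^q(\Gamma)$ whenever $1\le q<\infty$ and $p\ge(2k-1)^{-1/q}$.

Let now $\widetilde\Gamma\to\Gamma$ be a surjective homomorphism with finite kernel $Z$. Let $\widetilde S$ be a finite symmetric generating set of $\widetilde\Gamma$ whose image, with $1$ removed, is $S$. Then the same conclusions hold on $\Cay(\widetilde\Gamma,\widetilde S)$, with $|Z|^2\mu$ in place of $\mu$.
\end{lem}
\begin{proof}
An open connection contains an open self-avoiding path. So $\tau_p(g)\le\sum_{n\ge|g|}(\mu p)^n$ for $g\ne1$, which gives $\pexp\ge1/\mu$. There are $2k(2k-1)^{\ell-1}$ reduced words of length $\ell$ in the $t_i^{\pm1}$. Their values are distinct, and $\tau_p\ge p^\ell$ at each of them. This proves the claim on $\ell^q$. Taking $q=2$ and applying the matrix to a Dirac mass gives the bound on $\ptt$.

The set $\widetilde S$ contains lifts of the $t_i$, which are again a basis of a free subgroup. An edge of $\Cay(\Gamma,S)$ has at most $|Z|^2$ edges above it. Suppose that $1$ is connected to a lift $\tilde g$ of $g\ne1$. Then there is a self-avoiding path from $1$ to $g$ with an open edge above each of its edges. This event has probability at most $\sum_{n\ge|g|}(|Z|^2\mu p)^n$. Since $|\tilde g|\le|g|+\max_{z\in Z}|z|$, the second part follows.
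\end{proof}

\noindent \textbf{The projective action.} Let $\kk$ be a local field and $V=\kk^d$, with $d\ge2$. We use the Euclidean or Hermitian norm on $V$ if $\kk$ is $\R$ or $\C$, and the maximum norm otherwise. The spaces $V^*$ and $\End(V)$ carry the operator norms. Every nonzero vector, linear form or endomorphism can be rescaled to have norm one. For every $m\in\End(V)$ there is $\psi\in V^*$ of norm one with $\|\psi\circ m\|=\|m\|$. We write $x\otimes\varphi$ for the endomorphism $v\mapsto\varphi(v)x$, and $[v]\in\pp(V)$ for the line through $v\neq0$.

For $g\in\PGL(V)$ and $[v]\in\pp(V)$ set
$$\kappa(g)=\log\frac{\|g\|}{|\det g|^{1/d}},\qquad \sigma(g,[v])=\kappa(g)+\log\frac{\|gv\|}{\|g\|\,\|v\|}.$$
Here and below, expressions that are homogeneous in $g$ are computed with any lift of $g$ to $\GL(V)$. The function $\kappa$ is nonnegative, subadditive and proper. The function $\sigma$ is a cocycle:
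$$\sigma(gh,\xi)=\sigma(g,h\xi)+\sigma(h,\xi).$$
Finally $-\kappa(g^{-1})\le\sigma(g,\xi)\le\kappa(g)$, and both bounds are attained.

\vspace{0.2cm}

\noindent \textbf{Admissible groups.} An element of $\PGL(V)$ is \emph{proximal} if a lift has a simple eigenvalue in $\kk$ whose modulus is strictly larger than that of all its other eigenvalues. A subgroup is \emph{strongly irreducible} if it preserves no finite union of nonzero proper subspaces. We call $\Gamma\subset\PGL(V)$ \emph{admissible} if it is finitely generated, discrete, strongly irreducible, and contains a proximal element.

Let $\Gamma^\circ$ be the intersection of such a group with the identity component of its Zariski closure. It has finite index in $\Gamma$, so it acts irreducibly on $V$ and on $V^*$. Thus if $x\neq0$ and $V'$ is a proper subspace, the set $\{f\in\Gamma^\circ\mid fx\notin V'\}$ is nonempty and Zariski open. The same holds in $V^*$. We will also use that in any power of $\Gamma^\circ$, finitely many nonempty Zariski open sets have a common point.

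\vspace{0.2cm}

\noindent \textbf{Lattices.} Let $G\ne\{1\}$ be a connected semisimple real Lie group with finite center and no compact factor. Let $\widetilde\Gamma\subset G$ be finitely generated, discrete, and Zariski dense in the adjoint representation. Every lattice has these properties (see \cite{R}). We claim that $\widetilde\Gamma$ maps with finite kernel onto an admissible group.

Take an Iwasawa decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$, and let $V\subset\Lambda^{\dim\mathfrak n}\mathfrak g$ be spanned by the $G$-orbit of the line $\Lambda^{\dim\mathfrak n}\mathfrak n$. The exponential of a regular dominant element of $\mathfrak a$ is proximal on $V$, with this line as dominant eigenline. By complete reducibility, $V$ is therefore irreducible. The kernel of $G\to\PGL(V)$ is a normal subgroup contained in a minimal parabolic subgroup, so it is the center. The image of $G$ is closed. Hence the image of $\widetilde\Gamma$ is discrete, and it is strongly irreducible by Zariski density. Finally, a Zariski dense subgroup of $G$ contains an element whose Jordan projection lies in the open Weyl chamber (\cite{BL}, see also \cite{BQ} Chapter 6). Such an element is proximal on $V$.

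A finitely generated lattice $\Gamma$ in $\PGL_d(\kk)$ is admissible and Zariski dense, for any local field $\kk$. Zariski density is the Borel--Wang theorem (see \cite{M} Chapter II), and it implies strong irreducibility. A proximal element is found by Selberg's recurrence argument. Let $\alpha=\mathrm{diag}(\lambda,1,\dots,1)$ with $|\lambda|>1$, and let $\mathcal U$ be a small compact neighborhood of $1$. By Poincar\'e recurrence, $\Gamma$ meets $\mathcal U^{-1}\alpha^n\mathcal U$ for arbitrarily large $n$. For large $n$ the elements of this set are, up to a scalar, close to a projection of rank one, hence proximal. A lattice in $\SL_d(\kk)$ maps with finite kernel onto a lattice in $\PGL_d(\kk)$.

\section{The generators}
\label{secgen}

From now on $\Gamma\subset\PGL(V)$ is admissible and $S_0$ is a finite symmetric generating set. The new generators will be two-sided translates of a single very contracting element and of its inverse. We first construct this element.

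\begin{lem}
\label{lemw}
There exist $\gamma\in(0,1)$, a nonzero $x\in V$, nonzero $\varphi^+,\varphi^-\in V^*$ with $\varphi^\pm(x)=0$, and sequences $w_N\in\Gamma$ and $L_N\to+\infty$ with the following properties. We have $\kappa(w_N^{\pm1})=L_N+O(1)$, and $w_N^{\pm1}$ has a lift of the form
$$x\otimes\varphi_N^\pm+\Delta_N^\pm,\qquad\text{where}\quad\varphi_N^\pm\to\varphi^\pm\quad\text{and}\quad\|\Delta_N^\pm\|=O(e^{-2\gamma L_N}).$$
\end{lem}
\begin{proof}
Let $\alpha\in\GL(V)$ be a lift of a proximal element of $\Gamma$, normalized so that its dominant eigenvalue is $1$. Then $\alpha^N=x\otimes\psi+R_N$, where $\alpha x=x$, $\psi(x)=1$, and $\|R_N\|$ decays exponentially in $N$. Write $\alpha^{-N}=\lambda_Nm_N$ with $\lambda_N\in\kk$ and $\|m_N\|=1$, and set $L_N=\log|\lambda_N|$. The spectral radius of $\alpha^{-1}$ exceeds $1$, so $L_N\to+\infty$. Since $L_N\le N\log\|\alpha^{-1}\|$, we have $\|R_N\|=O(e^{-2\gamma L_N})$ for some $\gamma\in(0,1)$.

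Pass to a subsequence along which $m_N$ converges to some $m$. Then $\|m\|=1$, and $mx=\lim x/\lambda_N=0$. Choose $f\in\Gamma^\circ$ such that the linear forms $\varphi^\pm=\psi f^{\pm1}m$ are both nonzero. This is possible, as each of the two conditions is nonempty and Zariski open. We have $\varphi^\pm(x)=0$. Set $w_N=\alpha^Nf\alpha^{-N}$. Then
$$\lambda_N^{-1}w_N^{\pm1}=x\otimes(\psi f^{\pm1}m_N)+R_Nf^{\pm1}m_N.$$
The norm of the right side has a positive limit, and $\det w_N=\det f$ is constant. This gives the estimate on $\kappa$.
\end{proof}

The number $\gamma$ is fixed once and for all, and depends only on $\Gamma$. Let $k\ge1$ and $I=\{\pm1,\dots,\pm k\}$, and write $\epsilon(a)$ for the sign of $a\in I$. Given elements $f_a\in\Gamma^\circ$ for $a\in I$, we set
$$t_a=f_a\,w_N^{\epsilon(a)}\,f_{-a}^{-1},\qquad x_a=f_ax,\qquad\varphi_a=\varphi^{\epsilon(a)}\circ f_{-a}^{-1},$$
where $x_a$ and $\varphi_a$ are rescaled to have norm one. Observe that $t_{-a}=t_a^{-1}$. The vectors $x_a$ and the forms $\varphi_a$ do not depend on $N$, and $x_a$ and $\varphi_{-a}$ depend only on $f_a$.

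\begin{lem}
\label{lemgeneric}
The elements $f_a$ can be chosen so that the following hold.
\begin{enumerate}
\item[(i)] Any family of at most $d$ of the $x_a$, with distinct indices, is linearly independent. The same is true of the $\varphi_a$.
\item[(ii)] $\varphi_b(x_a)\neq0$ whenever $b\ne-a$.
\item[(iii)] For every non-scalar $m\in\End(V)$ there is $E\subset I$ with $|E|\le6d^2$ such that $mx_a\notin\kk x_{-b}$ for all $a,b\notin E$.
\item[(iv)] If $\Gamma$ is Zariski dense in $\PGL(V)$, then for every non-scalar $m\in\End(V)$ there is $E\subset I$ with $|E|\le6d^2$ such that $\varphi_b(mx_a)\ne0$ for all $a,b\notin E$.
\end{enumerate}
\end{lem}
\begin{proof}
By irreducibility, (i) and (ii) amount to finitely many nonempty Zariski open conditions on $(f_a)_{a\in I}$. We show that (iii) and (iv) follow from finitely many further conditions of this kind. For $a,a'\in I$, consider in case (iii), respectively (iv), the subspace
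$$U(a,a')=\{m\mid mx_a\in\kk x_{a'}\},\qquad\text{respectively}\qquad U(a,a')=\{m\mid\varphi_{-a'}(mx_a)=0\}$$
of $\End(V)$. It is defined by linear equations whose coefficients are polynomial in $f_a$ and $f_{a'}$. In both cases $U(a,a)$ contains the scalars. We need two facts.

First, if $a\neq a'$ and $m\ne0$, then $m\notin U(a,a')$ for a suitable choice of $f_a$ and $f_{a'}$. Indeed we can choose $f_a$ so that $mx_a\ne0$, and then choose $f_{a'}$ by irreducibility.

Second, if $m$ is not scalar, then $m\notin U(a,a)$ for a suitable $f_a$. In case (iii) this holds because the eigenvectors of $m$ lie in a finite union of proper subspaces. In case (iv), suppose that it fails. Then $\varphi(f^{-1}mfx)=0$ for all $f\in\Gamma^\circ$, where $\varphi=\varphi^{\epsilon(-a)}$. By Zariski density this holds for all $f\in\GL(V)$. Now $\GL(V)$ acts transitively on the pairs formed by a line and a hyperplane containing it. So for every $v\ne0$, the vector $mv$ lies in all hyperplanes containing $v$. Thus every vector is an eigenvector, and $m$ is scalar, a contradiction.

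Take $d^2$ pairs $(a_i,a_i')$ whose $2d^2$ entries are distinct. By the first fact we can choose the corresponding elements $f_{a_i},f_{a_i'}$ one pair after the other, so that the dimension of the intersection of the $U(a_i,a_i')$ drops at each step until it reaches $0$. Hence the condition $\bigcap_iU(a_i,a_i')=\{0\}$ can be satisfied. It is Zariski open, being a condition on the rank of a linear system. In the same way, for $d^2$ distinct indices $a_i$, the condition that $\bigcap_iU(a_i,a_i)$ consists of the scalars is nonempty and Zariski open. We choose the $f_a$ so that all these conditions hold.

Let now $m$ be non-scalar. Among the pairs $(a,a')$ with $m\in U(a,a')$, take a maximal family in which no index occurs in two different pairs. It contains fewer than $d^2$ pairs with $a\ne a'$, and fewer than $d^2$ pairs with $a=a'$. So it involves at most $3d^2$ indices. By maximality, every pair $(a,a')$ with $m\in U(a,a')$ contains one of these indices. We take for $E$ the set of these indices and their opposites, and put $a'=-b$.
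\end{proof}

We fix such elements $f_a$. By (i), (ii) and compactness, every small enough $\eta\in(0,1)$ has the following properties:
\begin{align}
\#\{a\mid|\varphi_a(v)|<\eta\}&\le d-1&&\text{for all }v\in V\text{ with }\|v\|=1,\label{eta1}\\
\#\{a\mid|\psi(x_a)|<\eta\}&\le d-1&&\text{for all }\psi\in V^*\text{ with }\|\psi\|=1,\label{eta2}\\
|\varphi_b(x_a)|&\ge\eta&&\text{for all }b\ne-a.\label{eta3}
\end{align}
For $h\in\Gamma$ put
$$B(h)=\{a\in I\mid\|hx_a\|<\eta\|h\|\}.$$
Applying \eqref{eta2} to a form $\psi\circ h$ of norm $\|h\|$, we see that $|B(h)|\le d-1$. Clearly $B(1)=\emptyset$.

The parameters are always chosen in the order $k$, $(f_a)$, $\eta$, $N$. In particular ``$N$ large'' may depend on all the earlier choices and on $S_0$, but never on a path or on its endpoint. We write $L=L_N$ and $R=\log(2/\eta)$.

\begin{lem}
\label{lemdyn}
There are a constant $C$ independent of $N$ and a sequence $\varepsilon_N\to0$ such that the following hold for $N$ large, for all $a\in I$ and all $\xi=[v]$ with $\|v\|=1$.
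\begin{enumerate}
\item[(i)] $|\sigma(t_a,\xi)|\le L+C$. If $|\varphi_a(v)|\ge\eta/2$, then $\sigma(t_a,\xi)\ge L-C\ge(1-\gamma)L$.
\item[(ii)] If $\sigma(t_a,\xi)\ge(1-\gamma)L$, then $t_a\xi=[x_a+z]$ with $\|z\|\le\varepsilon_N\le\eta/4$.
\item[(iii)] If $\sigma(t_a,\xi)\ge(1-\gamma)L$, $h\in\Gamma$ and $a\notin B(h)$, then $\sigma(h,t_a\xi)\ge\kappa(h)-R$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lemw} we have $\kappa(t_a^{\pm1})=L+O(1)$, and $t_a$ has a lift
$$M_a=x_a\otimes\varphi_{a,N}+\Delta_{a,N},\qquad\varphi_{a,N}\to\varphi_a,\qquad\|\Delta_{a,N}\|=O(e^{-2\gamma L}).$$
Since $\|M_a\|\to1$, we get $\sigma(t_a,\xi)=L+\log\|M_av\|+O(1)$. If $|\varphi_a(v)|\ge\eta/2$, then $\|M_av\|\ge\eta/4$ for $N$ large. This proves (i).

Under the hypothesis of (ii), $\|M_av\|\ge e^{-\gamma L-O(1)}$, which is much larger than $\|\Delta_{a,N}\|$. Hence $|\varphi_{a,N}(v)|\ge e^{-\gamma L-O(1)}$. The vector $z=\Delta_{a,N}v/\varphi_{a,N}(v)$ then has norm $O(e^{-\gamma L})$, and $t_a\xi=[x_a+z]$.

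For (iii), take a lift of $h$ of norm one. Then $\|h(x_a+z)\|\ge3\eta/4$ and $\|x_a+z\|\le5/4$, so the ratio of these norms is at least $\eta/2$.
\end{proof}

The next statement is the usual ping-pong lemma. What matters is that $N$ does not depend on the elements $h_j$.

\begin{prop}
\label{proppingpong}
Let $N$ be large. Let $r\ge1$, $h_1,\dots,h_r\in\Gamma$ and $a_1,\dots,a_r\in I$, and set $a_{r+1}=a_1$. Assume that
$$|\varphi_{a_{j+1}}(h_jx_{a_j})|\ge\eta\|h_j\|\qquad\text{for }j=1,\dots,r.$$
Then $h_rt_{a_r}\cdots h_1t_{a_1}\ne1$. In particular $t_1,\dots,t_k$ is a basis of a free subgroup.
\end{prop}
\begin{proof}
Let $\Omega_a$ be the nonempty set of lines $[v]$ with $|\varphi_a(v)|\ge\frac\eta2\|v\|$, and let $\xi\in\Omega_{a_j}$. By Lemma \ref{lemdyn} we have $t_{a_j}\xi=[x_{a_j}+z]$ with $\|z\|\le\eta/4$. For a lift of $h_j$ of norm one,
$$|\varphi_{a_{j+1}}(h_j(x_{a_j}+z))|\ge3\eta/4\qquad\text{and}\qquad\|h_j(x_{a_j}+z)\|\le5/4.$$
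Hence $h_jt_{a_j}\xi\in\Omega_{a_{j+1}}$. Moreover $a_j\notin B(h_j)$, so that $\sigma(h_jt_{a_j},\xi)\ge L-C-R$, which is positive for $N$ large. Starting from a point of $\Omega_{a_1}$ and adding these inequalities, we find that the cocycle of the whole product is positive at this point. So the product is not $1$. Taking all $h_j=1$ and using \eqref{eta3}, we see that no nonempty cyclically reduced word in the $t_a$ has value $1$.
\end{proof}

Since $\kappa(t_a)\to+\infty$, for $N$ large the set $T=\{t_a\mid a\in I\}$ is disjoint from $S_0$, and it has $2k$ elements. In the rest of the paper $S=S_0\cup T$ and
$$K=4\,(|S_0|+14d^2+2)^2.$$
This constant does not depend on $k$.

\section{Decodable paths}
\label{secdecode}

In this section we count the paths that can be reconstructed from little information. No geometry is used. Fix $g\ne1$, and introduce an extra letter $\star$ with value $g^{-1}$. To a self-avoiding path from $1$ to $g$ with word $s_1\dots s_n$, we associate the \emph{cyclic} word $s_1\dots s_n\star$, which has $n+1$ positions. Read from any starting point, it has value $1$. A \emph{block} is a run of consecutive positions. The cyclic word goes once around the distinct vertices $y_0,\dots,y_n$. Hence
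\begin{equation}
\label{block}
\text{a nonempty block which is not the whole cycle has value different from }1.
\end{equation}
This is the only way in which self-avoidance will be used.

A \emph{rule} assigns to each $h\in\Gamma$ a set $E(h)\subset I$ with $|E(h)|\le7d^2$. Suppose that some positions are declared \emph{known}, including all those carrying a letter of $S_0\cup\{\star\}$, and that at least one position is unknown. The block lying strictly between an unknown position and the next one is called a \emph{gap}. A gap may be empty. If only one position is unknown, the gap is the rest of the cycle. An unknown position with letter $t_a$ is \emph{deducible} if it is adjacent to a nonempty gap whose value $h$ satisfies $a\in E(h)$.

Let $\nu\ge0$. We say that the path is \emph{$\nu$-decodable} if there is an initial set of known positions, at most $\nu$ of which carry a letter of $T$, from which all positions can be made known by adding one deducible position at a time.

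\begin{prop}
\label{propcount}
For any rule and any $n\ge1$, the number of $\nu$-decodable self-avoiding paths of length $n$ from $1$ to $g$ is at most $K^n(2k)^\nu$.
\end{prop}
\begin{proof}
Call \emph{derivation} a finite expression that builds a word in the alphabet $S\cup\{\star\}$ by means of three operations:
\begin{enumerate}
\item write down a single letter;
\item concatenate two words already built;
\item replace a word $u$ already built by $t_au$ or by $ut_a$, where $a\in E(\overline u)$.
\end{enumerate}
Give a derivation the weight $(2k)^{-j}$, where $j$ is the number of letters of $T$ introduced by the first operation. Let $W_\ell$ be the total weight of the derivations of words of length $\ell$. Then $W_1=|S_0|+2$. Considering the last operation, we get for $\ell\ge2$
$$W_\ell\le14d^2\,W_{\ell-1}+\sum_{i=1}^{\ell-1}W_iW_{\ell-i}=QW_{\ell-1}+\sum_{i=2}^{\ell-1}W_iW_{\ell-i},$$
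where $Q=|S_0|+14d^2+2$. By induction $W_\ell\le\mathrm{Cat}_{\ell-1}Q^\ell$, where $\mathrm{Cat}_j\le4^j$ is the $j$-th Catalan number. Thus $W_{n+1}\le4^nQ^{n+1}\le K^n$.

Consider now a $\nu$-decodable path. We claim that at every stage of the decoding, each nonempty gap has a derivation in which the first operation introduces exactly the initially known letters. At the start this is clear from the first two operations. When a deducible position is added, we attach its letter by the third operation to the gap from which it is deduced. If unknown positions remain, we then concatenate with the gap on the other side, provided that this gap is nonempty. This proves the claim.

After the last step we have a derivation of weight at least $(2k)^{-\nu}$ of some rotation of $s_1\dots s_n\star$. If all positions are known from the start, the first two operations already give one. The rotated word determines the path, because $\star$ occurs exactly once. So the number of paths is at most $(2k)^\nu W_{n+1}$.
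\end{proof}

\section{Zariski dense subgroups of the projective linear group}
\label{secPGL}

For these groups every self-avoiding path can be decoded without being given any letter of $T$.

\begin{theo}
\label{theoPGL}
Let $\Gamma\subset\PGL(V)$ be admissible and Zariski dense, and let $S_0$ be a finite symmetric generating set. For every $k\ge1$ there is a basis $t_1,\dots,t_k$ of a free subgroup of $\Gamma$ such that, for $S=S_0\cup\{t_1^{\pm1},\dots,t_k^{\pm1}\}$,
$$c_n(g)\le K^n\qquad\text{for all }n\ge1\text{ and }g\in\Gamma.$$
Consequently, on $\Cay(\Gamma,S)$,
$$\ptt\le(2k-1)^{-1/2}\qquad\text{and}\qquad p_u\ge\pexp\ge1/K.$$
\end{theo}
\begin{proof}
We first define the rule. Let $\Sigma\subset\End(V)$ be the closure of the set of all lifts of norm one of the elements of $\Gamma\smallsetminus\{1\}$. It is compact. It contains no scalar, since $\Gamma$ is discrete. For $m\in\Sigma$, let $E$ be the set given by Lemma \ref{lemgeneric} (iv). The finitely many numbers $|\varphi_b(m'x_a)|$ with $a,b\notin E$ are bounded below by a positive constant for all $m'$ in a neighborhood of $m$. Cover $\Sigma$ by finitely many such neighborhoods. After decreasing $\eta$, we obtain for each $h\in\Gamma\smallsetminus\{1\}$ a set $E(h)$ with at most $6d^2$ elements such that
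\begin{equation}
\label{junction}
|\varphi_b(hx_a)|\ge\eta\|h\|\qquad\text{for all }a,b\notin E(h).
\end{equation}
We put $E(1)=\emptyset$. None of this involves $N$, which we now take large.

Consider a self-avoiding path from $1$ to $g\neq1$, and any set of known positions containing those with a letter in $S_0\cup\{\star\}$. Assume that some positions are unknown. Let $t_{a_1},\dots,t_{a_r}$ be their letters in cyclic order, and let $h_j$ be the value of the gap following the $j$-th of them. Then $h_rt_{a_r}\cdots h_1t_{a_1}=1$. By Proposition \ref{proppingpong} there is an index $j$ such that
$$|\varphi_{a_{j+1}}(h_jx_{a_j})|<\eta\|h_j\|.$$
If the $j$-th gap were empty, \eqref{eta3} would give $a_{j+1}=-a_j$. These two consecutive letters would form a block of value $1$ not containing $\star$, which contradicts \eqref{block}. So the gap is nonempty, and $h_j\ne1$ by \eqref{block}. Now \eqref{junction} shows that $a_j$ or $a_{j+1}$ belongs to $E(h_j)$. Hence some position is deducible.

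It follows that every self-avoiding path is $0$-decodable. Proposition \ref{propcount} gives the bound on $c_n(g)$, and Lemma \ref{lemperco} gives the bounds on the thresholds.
\end{proof}

By Section \ref{secprelim} the theorem applies to all finitely generated lattices in $\PGL_d(\kk)$. By the second part of Lemma \ref{lemperco}, the bounds on the thresholds extend to finitely generated lattices in $\SL_d(\kk)$, with another constant. Lemma \ref{lemperco} also shows that, for any $q<\infty$ and $k$ large, there is an interval of $p$ on which $\tau_p$ decays exponentially but does not belong to $\ell^q$.

We record one more consequence. Give the edges independent uniform labels in $[0,1]$, and delete every edge that has the largest label in some cycle. What remains is the free minimal spanning forest \cite{LPS}. Thom \cite{Th} bounded its expected degree from below in terms of the spectral radius, and his bound is at most of order $|S|^{1/2}$. The same computation with self-avoiding paths gives a bound of order $|S|$.

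\begin{cor}
On the Cayley graphs of Theorem \ref{theoPGL}, each edge belongs to the free minimal spanning forest with probability at least $1/(4K)$.
\end{cor}
\begin{proof}
An edge with label $u$ is deleted only if its endpoints are joined by a self-avoiding path of length at least $2$ with all labels smaller than $u$. For $u\le1/(2K)$ this has conditional probability at most $\sum_{n\ge2}(Ku)^n\le1/2$.
\end{proof}

\section{The general case}
\label{secgeneral}

Property (iv) of Lemma \ref{lemgeneric} is not available for a general admissible group. For instance, in a direct product, $t_aht_a^{-1}$ has trivial second coordinate whenever $h$ does, whatever the index $a$. We therefore use the cocycle $\sigma$ as a height function along the path. The steps that change the height by nearly the largest possible amount can still be decoded, using only property (iii). If on the other hand many steps change it by less, then fewer than half of the steps can be chosen freely. Either way we gain a power of $k$.

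\begin{theo}
\label{theogeneral}
Let $\Gamma\subset\PGL(V)$ be admissible. There is $\delta>0$, depending only on $\Gamma$, with the following property. For every finite symmetric generating set $S_0$ and every $k\ge1$, there is a basis $t_1,\dots,t_k$ of a free subgroup of $\Gamma$ such that, for $S=S_0\cup\{t_1^{\pm1},\dots,t_k^{\pm1}\}$,
$$c_n(g)\le\big(2K(2k)^{1/2-\delta}\big)^n\qquad\text{for all }n\ge1\text{ and }g\in\Gamma.$$
Consequently, on $\Cay(\Gamma,S)$,
$$\ptt\le(2k-1)^{-1/2}\qquad\text{and}\qquad p_u\ge\pexp\ge\frac{(2k)^{-1/2+\delta}}{2K}.$$
\end{theo}
\begin{proof}
We take $\delta=\gamma/8$. Fix $g\ne1$, and choose $\xi\in\pp(V)$, depending only on $g$, such that $\sigma(g,\xi)=-\kappa(g^{-1})\le0$. Consider a path $y_0=1,\dots,y_n=g$ with word $s_1\dots s_n$. Attach to the vertex $y_j$ the point $\xi_j=y_j\xi$. Define the \emph{increment} of the $j$-th step by
$$\beta_j=\sigma(s_j,\xi_{j-1}),$$
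and that of the letter $\star$ as $\sigma(g^{-1},\xi_n)$. By the cocycle property, the increments of a block with value $h$ starting at $y_i$ add up to $\sigma(h,\xi_i)$. In particular $\beta_1+\dots+\beta_n\le0$, and the increments of the whole cycle add up to $0$.

A step with $s_j\in T$ is called \emph{rising} if $\beta_j\ge(1-\gamma)L$, \emph{falling} if $\beta_j\le-(1-\gamma)L$, and \emph{level} otherwise. We count separately the paths with many and with few level steps.

\begin{lem}
\label{lemmany}
For $N$ large, the number of paths of length $n$ from $1$ to $g$ with at least $n/3$ level steps is at most $(|S_0|+d)^n(2k)^{(1/2-\delta)n}$.
\end{lem}
\begin{proof}
Call the $j$-th step \emph{free} if $s_j=t_a$ and $|\varphi_a(v)|\ge\eta$, where $v$ is a vector of norm one on the line $\xi_{j-1}$. By Lemma \ref{lemdyn} (i), a free step has $\beta_j\ge L-C$ and is not level. For $N$ large every step, including those in $S_0$, has $\beta_j\ge-L-C$. So if the path has $F$ free steps and $\nu$ level steps,
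$$0\ge F(L-C)-\nu(1-\gamma)L-(n-F-\nu)(L+C)\ge(2F+\gamma\nu-n)L-nC.$$
Take $N$ so large that $C/L\le\gamma/12$. When $\nu\ge n/3$ we obtain $2F\le(1-\gamma/4)n$, that is, $F\le(1/2-\delta)n$.

Now give each word of length $n$ the weight $(2k)^{-F}$. The point $\xi_{j-1}$ is determined by the first $j-1$ letters. Given these letters, \eqref{eta1} shows that at most $|S_0|+d-1$ choices of $s_j$ are not free, and at most $2k$ choices are free. Hence the total weight of all words of length $n$ is at most $(|S_0|+d)^n$. Each of the paths to be counted has weight at least $(2k)^{-(1/2-\delta)n}$.
\end{proof}

For the other paths we need a rule. For $h\ne1$, let $E'(h)$ be the set given by Lemma \ref{lemgeneric} (iii) for a lift of $h$, and put
$$E(h)=B(h)\cup(-B(h^{-1}))\cup E'(h),\qquad E(1)=\emptyset.$$
We have $|E(h)|\le2(d-1)+6d^2\le7d^2$.

\begin{lem}
\label{lemfew}
For $N$ large, every self-avoiding path from $1$ to $g$ with $\nu$ level steps is $\nu$-decodable.
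\end{lem}
\begin{proof}
Declare known the level steps and the positions with a letter in $S_0\cup\{\star\}$. Every unknown position is then rising or falling. Suppose that at some stage unknown positions remain and none is deducible. We derive a contradiction.

Consider a gap with value $h$, preceded by the unknown letter $t_a$ and followed by the unknown letter $t_b$. Let $\zeta$ and $\zeta'=h\zeta$ be the points of $\pp(V)$ attached to its first and last vertices. We have $a\notin B(h)$ and $-b\notin B(h^{-1})$. Indeed, if the gap is empty then $B(1)=\emptyset$, and otherwise this holds because neither position is deducible. By Lemma \ref{lemdyn} (ii) and (iii),
\begin{equation}
\label{rise}
\text{if }t_a\text{ is rising, then}\quad\zeta=[x_a+z]\quad\text{and}\quad\sigma(h,\zeta)\ge\kappa(h)-R,
\end{equation}
with $\|z\|\le\varepsilon_N$. If $t_b$ is falling, then $t_{-b}$ maps $t_b\zeta'$ to $\zeta'$ with increment at least $(1-\gamma)L$. Moreover $\sigma(h^{-1},\zeta')=-\sigma(h,\zeta)$. So the same lemma shows that
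\begin{equation}
\label{fall}
\text{if }t_b\text{ is falling, then}\quad\zeta'=[x_{-b}+z']\quad\text{and}\quad\sigma(h,\zeta)\le R-\kappa(h^{-1}),
\end{equation}
with $\|z'\|\le\varepsilon_N$.

Assume first that all unknown positions are rising. By \eqref{rise}, each of them together with the following gap has total increment at least $(1-\gamma)L-R$, which is positive for $N$ large. This is impossible, since the increments of the cycle add up to $0$. In the same way, \eqref{fall} shows that the unknown positions are not all falling.

So both kinds occur. As the word is cyclic, some gap is preceded by a rising letter and followed by a falling one. For this gap, \eqref{rise} and \eqref{fall} give $\kappa(h)+\kappa(h^{-1})\le2R$. Thus $h$ belongs to the set
$$\Phi=\{h'\in\Gamma\mid\kappa(h')\le2R\},$$
which is finite because $\Gamma$ is discrete, and which does not depend on $N$. We also have
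$$h[x_a+z]=[x_{-b}+z'].$$
There are finitely many triples $(h,a,b)\in\Phi\times I\times I$, and $\varepsilon_N\to0$. So for $N$ large this equality forces $h[x_a]=[x_{-b}]$.

If the gap is empty, then $[x_a]=[x_{-b}]$, and $a=-b$ by Lemma \ref{lemgeneric} (i). The two letters $t_a$ and $t_b$ then form a block of value $1$ not containing $\star$, which contradicts \eqref{block}. If the gap is nonempty, then $h\ne1$ by \eqref{block}. Lemma \ref{lemgeneric} (iii) now shows that $a$ or $b$ belongs to $E'(h)$. So one of the two positions is deducible, which is again a contradiction.
\end{proof}

By Lemma \ref{lemfew} and Proposition \ref{propcount}, there are at most $K^n(2k)^{n/3}$ self-avoiding paths of length $n$ from $1$ to $g$ with fewer than $n/3$ level steps. Adding the paths of Lemma \ref{lemmany}, we get
$$c_n(g)\le(|S_0|+d)^n(2k)^{(1/2-\delta)n}+K^n(2k)^{n/3}.$$
Since $|S_0|+d\le K$ and $1/3\le1/2-\delta$, this is the announced bound. The statement about the thresholds follows from Lemma \ref{lemperco}.
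\end{proof}

\begin{cor}
\label{corlattice}
Let $G\neq\{1\}$ be a connected semisimple real Lie group with finite center and no compact factor. Let $\widetilde\Gamma\subset G$ be a lattice, or more generally a finitely generated discrete Zariski dense subgroup. Let $\widetilde S_0$ be a finite symmetric generating set of $\widetilde\Gamma$. There are $c,\delta>0$ such that, for every $k\ge1$, one can add $k$ elements and their inverses to $\widetilde S_0$ so that the resulting Cayley graph satisfies
$$\ptt\le(2k-1)^{-1/2}\qquad\text{and}\qquad p_u\ge\pexp\ge c\,k^{-1/2+\delta}.$$
In particular $\ptt<p_u$ for $k$ large, and the ratio $p_u/\ptt$ is unbounded over the Cayley graphs of $\widetilde\Gamma$.
\end{cor}
\begin{proof}
By Section \ref{secprelim}, $\widetilde\Gamma$ maps with finite kernel onto an admissible group $\Gamma$. Apply Theorem \ref{theogeneral} to the image of $\widetilde S_0$, with $1$ removed. Then lift $t_1,\dots,t_k$ to $\widetilde\Gamma$ and use the second part of Lemma \ref{lemperco}.
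\end{proof}

\begin{rem}
\emph{The corollary covers all lattices in simple real Lie groups of rank at least two with finite center, and these are Kazhdan groups. It also covers the direct product of two free groups of rank two, which is a lattice in $\SL_2(\R)\times\SL_2(\R)$. In that case the graphs we construct are not Cartesian products. We do not know the best value of $\delta$ outside the setting of Theorem \ref{theoPGL}. Nor do we know whether every finitely generated nonamenable linear group with trivial amenable radical has a Cayley graph with $\ptt<p_u$. Discreteness is used in both theorems, and some restriction on amenable normal subgroups is to be expected in view of \cite{HP}.}
\end{rem}

\end{document}
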